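# Counting total transmission and total reflection near guided modes of any multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shipman and Tu studied curves of total transmission and total reflection issuing from a simple, generic guided mode of a two-dimensional symmetric periodic slab. We count these frequencies near a guided mode of arbitrary multiplicity. The result covers the scalar problem and the three-dimensional anisotropic Maxwell system, any number of propagating orders, and perturbations of both the wavevector and the material. No condition is placed on the rate at which the modes start to leak. When the unperturbed reflection and transmission matrices are invertible, a cluster of $n_+$ even and $n_-$ odd resonances produces between $|n_+-n_-|$ and $n_++n_-$ frequencies of each kind. We construct dielectric slabs attaining both bounds.

## 1. Previous results and what is new

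Shipman and Tu [ST] consider a two-dimensional lossless periodic slab, symmetric about its midline, with a guided mode at a point $(\kappa_0,\omega_0)$ where one diffraction order propagates. Their hypotheses are equivalent to the following (see §3.3).

- **(H1)** The guided mode is simple.
- **(H2)** The reflection and transmission coefficients at $(\kappa_0,\omega_0)$ are nonzero.
- **(H3)** The resonance width vanishes to exactly second order in $\kappa-\kappa_0$.

They prove that the transmittance either is continuous at $(\kappa_0,\omega_0)$, or equals $0$ and $1$ on two tangent analytic curves. Each curve continues as a graph to the boundary of the one-order region or to an interior point where the implicit function theorem fails. They leave open which of these endings occur.

The closest later results are these.

- Chesnel and Nazarov [CN1, CN2] obtain exact zeros in single-mode waveguides by perturbing a simple trapped mode.
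- Yuan, Zhang and Lu [YZL] treat a simple mode with one propagating order. They do not need (H3), allow two other symmetries, and analyze the main cases in which (H2) fails. Their theory rests on an analyticity assertion that they state is unproved.
- Lu and Zhou [LZ] treat a simple mode of the two-dimensional scalar problem with several orders. They continue fields whose incoming and outgoing amplitudes are related by a prescribed unitary matrix.

To my knowledge, the existing general theorems all concern simple modes of scalar problems. This paper proves the following.

1. Upper and lower bounds for the number of zeros at **any multiplicity**, including **Maxwell's equations with several open channels** (Theorem 1). They give an exact count when the modes have one parity and the unperturbed matrix is invertible.
2. Analyticity of all the zero curves, without (H1) or (H3), unless an even and an odd leaky mode have the same group velocity (Theorem 2).
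3. Sharpness, by examples in the original setting of [ST] (Theorem 3). The dichotomy of [ST] fails for a double mode of mixed parity, and the interior ending left open there does occur.

Section 7 also proves the assertion needed in [YZL].

The tools are classical: Schur complements, Blaschke–Potapov factors [P], and the Puiseux argument of Rellich and Howland [H]. Locating zeros through the difference of even and odd phases is standard in physics [L]. Cancellation between even and odd resonances is known in coupled-mode models [SF].

## 2. Setting and results

Let $x\in\mathbb T=\mathbb R^d/\Lambda$ and $z\in\mathbb R$, where $\Lambda$ is a lattice. We consider fields $\tilde u=e^{i\kappa\cdot x}u(x,z)$ solving one of two problems, with $\omega>0$.

- **(S)** $\nabla\cdot\mu^{-1}\nabla\tilde u+\omega^2\epsilon\tilde u=0$, with $d=1$ or $2$. The coefficients are real and even in $z$.
- **(M)** $\operatorname{curl}\mu^{-1}\operatorname{curl}\tilde u=\omega^2\epsilon\tilde u$, with $d=2$. The coefficients are Hermitian $3\times3$ matrices. With $\Sigma=\operatorname{diag}(1,1,-1)$, we require $\epsilon(x,-z)=\Sigma\epsilon(x,z)\Sigma$, and likewise for $\mu$.

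In both cases $\epsilon,\mu$ are measurable, bounded, uniformly positive, and equal to $1$ for $|z|>L$. *Parity* refers to $u\mapsto u(x,-z)$ in (S), and to $u\mapsto\Sigma u(x,-z)$ in (M).

The data $(\kappa,\epsilon,\mu)\in\mathbb R^d\times L^\infty\times L^\infty$ depend real-analytically on a parameter $p\in\mathbb R^r$. In [ST], $p=\kappa-\kappa_0$. We work near a base point $(p,\omega)=(0,\omega_0)$.

For $\xi$ in the reciprocal lattice, put $k_\xi=\kappa+\xi$ and $\eta_\xi=(\omega^2-k_\xi\cdot k_\xi)^{1/2}$. An order is *propagating* if $\eta_\xi>0$ and *evanescent* if $\eta_\xi\in i\mathbb R_{>0}$. We assume that no $\eta_\xi$ vanishes at the base point. Let $N\ge1$ be the number of propagating orders, counted twice in (M) for polarization.

Let $R,T$ be the flux-normalized $N\times N$ reflection and transmission matrices, and $R_0,T_0$ their values at the base point. Incident waves in $\ker R$ are totally transmitted, and those in $\ker T$ are totally reflected. For $X\in\{R,T\}$ and a real interval $J$, set
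$$Z_X(J)=\sum_{\omega\in J}\dim\ker X(p,\omega).$$

A *guided mode* is a nonzero solution containing only decaying orders outside the slab. Suppose that the even and odd guided modes at the base point form spaces of dimensions $m_+$ and $m_-$, and let $m=m_++m_-\ge1$. By Lemma 5, for small real $p$ they become $m$ resonances
$$w_j=\alpha_j-i\gamma_j,\qquad \gamma_j\ge0,$$
with parities $\sigma_j=\pm1$. The real ones are the surviving guided modes, counted with dimension. We call the others *leaky*.

Given $K>1$, a **window** is a connected component of
$$\bigcup_{\gamma_j>0}[\alpha_j-K\gamma_j,\ \alpha_j+K\gamma_j].$$
For a window $J$, let $n_\pm(J)$ count the leaky resonances of parity $\pm$ with $\alpha_j\in J$.

**Theorem 1 (counting).** For every sufficiently large $K$ there is an open interval $I\ni\omega_0$ such that the following hold for all small real $p$, every window $J$, and $X\in\{R,T\}$.

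(a) With no further hypothesis,
$$Z_X(J)\ge|n_+(J)-n_-(J)|-\dim\ker X_0 .$$

(b) If $X_0$ is invertible, then $X$ is invertible on $I$ outside the windows, and
$$|n_+(J)-n_-(J)|\le Z_X(J)\le n_+(J)+n_-(J).$$

(c) If $N=1$, $R_0T_0\ne0$, and the resonances of $J$ have one parity, then the zeros of $R$ and $T$ in $J$ strictly alternate.

In particular, suppose that $X_0$ is invertible and all $m$ modes have one parity. Then **$Z_X(I)$ equals the number of guided modes destroyed by the perturbation.** The parity condition is automatic if the modes form an irreducible representation of a group of in-plane symmetries, since these commute with the mirror.

**Theorem 2 (analytic loci).** Suppose $X_0$ is invertible.

(a) Let $p$ be one real variable. Each resonance is either real for all small $p$, or leaky for all small $p\neq0$. Let $w_1,\dots,w_n$ be those of the second kind. They satisfy $w_j=\omega_0+v_jp+O(p^2)$ with $v_j$ real.

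Assume that $v_j\ne v_k$ whenever $\sigma_j\ne\sigma_k$. Then there are $n$ real-analytic functions
$$\omega_j^X(p)=\omega_0+v_jp+O(p^2)$$
such that $\dim\ker X(p,\omega)=\#\{j:\omega_j^X(p)=\omega\}$ for small $p\ne0$ and $\omega\in I$.

(b) Let $m=1$, with any number of parameters. There is a real-analytic function $\omega^X(p)$ that equals $\alpha(p)$ where $\gamma(p)=0$, and elsewhere is the unique zero of $\det X(p,\cdot)$ in $I$. If $N=1$ and $R_0T_0\ne0$, then
$$|\omega^R(p)-\omega^T(p)|=\frac{\gamma(p)}{|R_0T_0|}\,(1+o(1)).\tag{1}$$

Thus the continuous alternative in the theorem of [ST] never occurs, and the two curves have contact of exactly the order of $\gamma$. For the slabs of [ST], the existence of these two curves is the conditional result of [YZL]. Formula (1) agrees with the single-resonance model in [A].

**Theorem 3 (sharpness).** Fix $\omega_0\in(0,1)$. The following examples exist for (S) with $d=1$, period $2\pi$, $\mu=1$, $\epsilon$ even in $x$ and $z$, and $p=\kappa$.

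(a) Let $m_\pm\geq0$ with $m\ge1$. Let $|m_+-m_-|\le k\le m$ and $k\equiv m\pmod 2$. There is a slab for which $(0,\omega_0)$ is an isolated guided-mode point with multiplicities $m_\pm$, $R_0T_0\ne0$, and $Z_R(I)=Z_T(I)=k$ for all small $\kappa\ne0$.

(b) There is such a slab with $m_+=m_-=1$ whose transmittance is discontinuous at $(0,\omega_0)$, yet bounded away from $0$ and $1$ near that point.

(c) There is a slab satisfying (H1)–(H3) at $(0,\omega_0)$, and a closed rectangle around that point in the open one-order region, whose boundary contains no guided-mode point and no zero of $RT$. Hence the two curves of [ST] cannot reach the boundary of the region.

## 3. Reduction to matrices

### 3.1. The variational problem

Let $\Omega=\mathbb T\times(-L,L)$, with normalized measure on $\mathbb T$. Define:

- in (S), $H=H^1(\Omega)$, $Du=(\nabla+i\kappa)u$, and $Y_\xi=\eta_\xi$;
- in (M), $H=H(\operatorname{curl},\Omega)$, $Du=(\nabla+i\kappa)\times u$, and
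$$Y_\xi=\eta_\xi+\eta_\xi^{-1}k_\xi k_\xi^{\mathsf T}=\eta_\xi^{-1}\big(\omega^2-k_\xi^\perp (k_\xi^\perp)^{\mathsf T}\big).$$

Write $u_\xi^\pm$ for the Fourier coefficients of the trace on $z=\pm L$. In (M) we take its tangential part.

An outgoing order has outward normal derivative $iY_\xi u_\xi^\pm$ in (S). In (M) it satisfies $-\nu\times Du=iY_\xi u_\xi^\pm$, where $\nu$ is the outward normal; this follows by eliminating the normal component with $\operatorname{div}\tilde u=0$. Incoming orders have the opposite sign. For propagating orders, $Y_\xi>0$.

Define operators $M$ on $H$ and $B:H\to\mathbb C^{2N}$ by
$$\langle Mu,v\rangle=\int_\Omega\big(\mu^{-1}Du\cdot\overline{Dv}-\omega^2\epsilon u\cdot\bar v\big)-i\sum_{\pm}\sum_{\xi\ \rm evan.}Y_\xi u_\xi^\pm\cdot\overline{v_\xi^\pm},$$
$$Bu=\big(Y_\xi^{1/2}u_\xi^\pm\big)_{\pm,\ \xi\ \rm prop.}.$$
Integration by parts shows that a field with incoming amplitudes $f$ and outgoing amplitudes $g$ is characterized by
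$$Bu=f+g,\qquad Mu=iB^*(g-f).\tag{2}$$

**Lemma 4.** $M$ and $B$ extend analytically to complex $(p,\omega)$ near the base point. At real points, $M$ is self-adjoint and Fredholm, and $\langle\partial_\omega Mu,u\rangle<0$ for $u\ne0$.

*Proof.* The standard trace theorems bound
$$\sum(1+|\xi|)|u_\xi^\pm|^2\ \text{ in (S)},\qquad \sum\frac{|u_\xi^\pm|^2+|\xi^\perp\cdot u_\xi^\pm|^2}{1+|\xi|}\ \text{ in (M)}$$
by a constant times $\|u\|_H^2$. In a small complex neighborhood, all $\eta_\xi$ are analytic and $|\eta_\xi|$ is uniformly comparable to $1+|\xi|$. The forms are therefore analytic and locally bounded, so the operators are analytic.

For an evanescent order, $-iY_\xi=|\eta_\xi|$ in (S). In (M), $-iY_\xi$ has eigenvalue $|\eta_\xi|$ on $k_\xi^\perp$ and eigenvalue $-\omega^2/|\eta_\xi|$ on $k_\xi$. These numbers are real and decrease with $\omega$. Hence $M=M^*$ and
$$\langle\partial_\omega Mu,u\rangle\le-2\omega\int_\Omega\epsilon u\cdot\bar u .$$

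In (S), $M$ is coercive plus compact, hence Fredholm.

In (M), write $H=H_0\oplus H_1$. Here $H_0$ is the closure of $(\nabla+i\kappa)H^1(\Omega)$, and $H_1$ is its $L^2$-orthogonal complement in $H$. Reflect a field of $H_1$ across the faces, evenly in its tangential components and oddly in its normal component. The result is a field on a three-torus with $Du\in L^2$ and $(\nabla+i\kappa)\cdot u=0$. By Fourier series, $H_1$ embeds continuously in $H^1(\Omega)^3$.

Now $M=P_1-P_0$, where
$$\langle P_1u,u\rangle=\int\mu^{-1}Du\cdot\overline{Du}+\sum\frac{|k_\xi^\perp\cdot u_\xi^\pm|^2}{|\eta_\xi|},\qquad 
\langle P_0u,u\rangle=\omega^2\Big(\int\epsilon u\cdot\bar u+\sum\frac{|u_\xi^\pm|^2}{|\eta_\xi|}\Big),$$
with sums over both faces and the evanescent orders. The operator $P_1$ vanishes on $H_0$ and is coercive plus compact on $H_1$. The operator $P_0$ is coercive on $H_0$, and its restriction to $H_1$ is compact. So, modulo compact operators, $M$ is block diagonal with invertible blocks. ∎

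The problem splits by parity. On the subspace $H_\sigma$ of parity $\sigma$, we identify $B$ with the map $u\mapsto\sqrt2\,(Y_\xi^{1/2}u_\xi^-)\in\mathbb C^N$. We suppress $\sigma$ when working in one subspace.

Put $F^\#(p,\omega)=F(\bar p,\bar\omega)^*$ and $A=M-iB^\#B$. Then (2) reads
$$Au=-2iB^\#f,\qquad g=Bu-f.$$
At real points $\operatorname{Im}\langle Au,u\rangle=-|Bu|^2$. Therefore
$$\ker A=\ker A^*=\ker M\cap\ker B,$$
and this is the space of guided modes.

By the Fredholm alternative, (2) is solvable for every $f$, and $g=S_\sigma f$ is unique. The identity $\operatorname{Im}\langle Mu,u\rangle=0$ gives $|g|=|f|$. Thus $S_\pm$ are defined and unitary at every real point, including guided-mode points. By superposition,
$$R=\tfrac12(S_++S_-),\qquad T=\tfrac12(S_+-S_-).$$
With $U=S_-^{-1}S_+$, we obtain
$$\ker T=\ker(U-1),\qquad \ker R=\ker(U+1).\tag{3}$$
Write $S_\sigma^0$ and $U_0$ for the values at the base point.

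### 3.2. Schur complements

Let $V=\ker A(0,\omega_0)\subset H_\sigma$, and take blocks with respect to $V\oplus V^\perp$. At the base point, $A_{11},A_{12},A_{21},B_1$ vanish and $A_{22}$ is invertible. Define analytic matrices
$$E=A_{11}-A_{12}A_{22}^{-1}A_{21},\qquad S^b=-1-2iB_2A_{22}^{-1}B_2^\#,$$
$$C=B_1-B_2A_{22}^{-1}A_{21},\qquad C'=2i\big(B_1^\#-A_{12}A_{22}^{-1}B_2^\#\big).$$
The operator $A$ is invertible exactly when $E$ is, and then
$$S=S^b-CE^{-1}C'.\tag{4}$$
The *resonances* of parity $\sigma$ are the zeros of $\det E(p,\cdot)$, with multiplicity.

**Lemma 5.** For small real $p$:

(i) There are $m_\sigma$ resonances near $\omega_0$. They tend to $\omega_0$ as $p\to0$ and lie in the closed lower half-plane. The multiplicity of a real resonance equals $\dim\ker A$ there.

(ii) The meromorphic function of $\omega$ given by (4) has removable singularities on the real axis, and there it equals the scattering matrix defined by (2).

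Moreover, for complex $(p,\omega)$ near the base point, $S^b$ is invertible and
$$\det S=\det S^b\,\frac{\det E^\#}{\det E}.\tag{5}$$

*Proof.* At the base point $E=0$ and $\partial_\omega E=(\partial_\omega M)_{11}<0$. So $\det E(0,\cdot)$ has a zero of order $m_\sigma$, and Rouché's theorem gives the count. Shrink the neighborhood so that the Hermitian part of $\partial_\omega E$ is negative definite throughout it.

For $v\in V$, put $u=v-A_{22}^{-1}A_{21}v$. Then $\langle Ev,v\rangle=\langle Au,u\rangle$ and $Bu=Cv$. Hence
$$\operatorname{Im}E=-C^*C\quad\text{at real points}.\tag{6}$$
Integrating $\partial_\omega E$ vertically gives $\operatorname{Im}E<0$ for $\operatorname{Im}\omega>0$. So there are no resonances in the upper half-plane.

At a real zero, (6) gives $\ker E=\ker E^*$. The compression of $\partial_\omega E$ to this kernel is invertible. Thus $\det E$ vanishes to order $\dim\ker E=\dim\ker A$. This proves (i).

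At the base point $S^b=S^0$, which is unitary. For $p=0$ we have $C,C'=O(|\omega-\omega_0|)$ and $E^{-1}=O(|\omega-\omega_0|^{-1})$. So (4) tends to $S^0$ as $\omega\to\omega_0$. The same argument applies with any nearby real point as base point, proving (ii).

Finally, eliminating $A_{22}$ from
$$\begin{pmatrix}A&2iB^\#\\B&-1\end{pmatrix}\qquad\text{gives}\qquad\mathcal E=\begin{pmatrix}E&C'\\C&S^b\end{pmatrix}.$$
Eliminating the block $-1$ first gives $A+2iB^\#B=A^\#$, whose Schur complement on $V$ is $E^\#$. The order of elimination is irrelevant, so $E-C'(S^b)^{-1}C=E^\#$. Computing $\det\mathcal E$ in two ways gives (5). ∎

### 3.3. The hypotheses of [ST]

The operator in [ST] is $C_1^{-1}A$ on all of $H$, with $C_1$ coercive. Their function $\ell$ is a nonzero constant multiple of its eigenvalue near $0$.

For a guided mode $u$ we have $\langle C_1u,u\rangle\ne0$. Since $u\in\ker A^*$, there is no Jordan chain, so the eigenvalue is simple exactly when $m=1$. In that case $\partial_\omega\ell$ is a nonzero multiple of $\langle\partial_\omega Mu,u\rangle\neq0$. Thus $\ell$ is $\omega-w(\kappa)$ times a nonvanishing analytic function.

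Their conditions $\partial_\omega(\ell R)\ne0$, $\partial_\omega(\ell T)\ne0$ and $\operatorname{Im}\ell_2>0$ are therefore (H2) and (H3).

## 4. Proof of Theorem 1

For each leaky resonance, put
$$b_j(\omega)=\frac{\omega-\bar w_j}{\omega-w_j}.$$

**Lemma 6.** Let $\Delta$ be a sufficiently small closed disc centered at $\omega_0$. For small real $p$,
$$S_\sigma(p,\omega)=Q_\sigma(p,\omega)\prod_{\sigma_j=\sigma,\ \gamma_j>0}\big(1+(b_j(\omega)-1)\Pi_j\big),\tag{7}$$
where the product is ordered and the $\Pi_j$ are rank-one orthogonal projections depending on $p$. The function $Q_\sigma(p,\cdot)$ is holomorphic on $\Delta$ and unitary on the real diameter. It converges uniformly on $\Delta$ to $S_\sigma(0,\cdot)$ as $p\to0$.

*Proof.* By Lemma 5, $S(p,\cdot)$ is holomorphic on the closed upper half-disc. By (5), the zeros of its determinant there are exactly the nonreal $\bar w_j$ of parity $\sigma$.

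Choose one of them, and let $\Pi_j$ project onto a line in $\ker S(p,\bar w_j)$. Then $S\,(1+(b_j^{-1}-1)\Pi_j)$ is still holomorphic on that half-disc and unitary on the diameter. Its determinant has one zero fewer.

Repeating this gives (7), with $Q$ meromorphic on $\Delta$, and holomorphic and invertible on the closed upper half. The identity $Q(\bar\omega)^*Q(\omega)=1$ shows that $Q$ is holomorphic on the lower half as well.

On $\partial\Delta$, each $b_j\to1$ and $S(p,\cdot)\to S(0,\cdot)$ uniformly. The maximum principle finishes the proof. ∎

Fix a small $\delta\in(0,1)$ and any $K\ge1+8m/\delta$. Choose $\Delta$, and then the neighborhood of $p=0$, so that:

- $\|Q_\sigma-S_\sigma^0\|\le\delta/2$ on $\Delta$;
- the open discs $\Delta_j=\{|\omega-\alpha_j|<K\gamma_j\}$ have closures in the interior of $\Delta$.

Let $I$ be the open real diameter of $\Delta$. Outside $\Delta_j$ we have $|b_j-1|\le2/(K-1)$. Outside all the discs, the product in (7) therefore differs from $1$ by at most $e^{\delta/4}-1\le\delta/3$. Hence
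$$\|S_\sigma-S_\sigma^0\|\le\delta\quad\text{on }\Delta\setminus\bigcup_j\Delta_j.\tag{8}$$

**Lower bound.** Let $J=[a,a']$ be a window. On the real axis,
$$\det U=\frac{\det Q_+}{\det Q_-}\prod_j b_j^{\sigma_j},\qquad \arg b_j=-\pi+2\arctan\frac{\omega-\alpha_j}{\gamma_j}.$$
Across $J$, the argument of $b_j$ increases by $2\pi+O(1/K)$ if $\alpha_j\in J$, and by $O(1/K)$ otherwise. So the increment of $\arg\det U$ is
$$2\pi\big(n_+(J)-n_-(J)\big)+O(N\delta).\tag{9}$$

Choose continuous real functions $\varphi_1,\dots,\varphi_N$ on $J$ such that the $e^{i\varphi_l}$ are the eigenvalues of $U$ [K, Ch. II, §5.2]. Let $\varphi_*=0$ if $X=T$, and $\varphi_*=\pi$ if $X=R$. Write
$$\varphi_l=\varphi_*+2\pi h_l+\theta_l,\qquad h_l\in\mathbb Z,\quad 0\le\theta_l<2\pi .$$
By (3) and the intermediate value theorem,
$$Z_X(J)\ge\sum_l|h_l(a')-h_l(a)|.$$

At both endpoints, (8) gives $\|U-U_0\|\le2\delta$. Exactly $\dim\ker X_0$ eigenvalues of $U_0$ equal $e^{i\varphi_*}$, and only near this value is $\theta_l$ a discontinuous function of the eigenvalue. So at each endpoint
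$$\sum_l\theta_l=\sum_l\theta_l^0+2\pi e+o(1)\qquad(\delta\to0),$$
where the $\theta_l^0$ belong to $U_0$ and $e$ is an integer with $0\le e\le\dim\ker X_0$. For small $\delta$, comparison with (9) gives the equality of integers
$$\sum_l\big(h_l(a')-h_l(a)\big)=n_+(J)-n_-(J)-e(a')+e(a).$$
This proves (a) and the lower bound in (b).

**Upper bound.** Suppose $X_0$ is invertible. For small $\delta$, (8) gives
$$|\det X/\det X_0-1|<1\quad\text{on }\Delta\setminus\bigcup_j\Delta_j .$$
In particular, $X$ is invertible on $I$ outside the windows.

Two closed discs with real centers meet exactly when their real diameters meet. So the discs of $J$ can be enclosed by a simple contour that avoids all the discs and encloses no others. On this contour $\det X$ has winding number zero, so it has equally many zeros and poles inside.

By (4), the function
$$G=\det E_+\det E_-\det X=\det\begin{pmatrix}E_+&0&C_+'\\0&E_-&C_-'\\ \frac12C_+&\pm\frac12C_-&\frac12(S_+^b\pm S_-^b)\end{pmatrix}\tag{10}$$
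is jointly analytic in $(p,\omega)$. Also, $X$ has no real poles. So $\det X$ has at most $n_+(J)+n_-(J)$ poles inside the contour, counted with order. Since $\dim\ker X$ is at most the order of vanishing of $\det X$, part (b) follows.

**Alternation.** In the situation of (c), let $J$ contain $n$ resonances. At both endpoints, $U$ is near $U_0\ne\pm1$. By (9), its phase passes through $2n$ consecutive multiples of $\pi$. By (b), each is attained only once and no other multiple is attained. By continuity they are attained in monotone order. ∎

We record a uniformity that is used in §6. When $R_0$ and $T_0$ are invertible, $\delta$ and $K$ can be chosen in terms of $m$, $N$ and bounds on $\|R_0^{-1}\|$ and $\|T_0^{-1}\|$ alone.

## 5. Proof of Theorem 2

**Lemma 7** (compare [H]). Consider a monic polynomial with coefficients analytic in one variable $p$, and with real roots at $p=0$. Suppose its roots lie in the closed lower half-plane for all small real $p$. Then each root is either a convergent real power series, or has the form
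$$q(p)+cp^{2l}+o(p^{2l}),$$
where $l\ge1$, $q$ is a real polynomial of degree less than $2l$, and $\operatorname{Im}c<0$.

*Proof.* Expand the root in a Puiseux series. Let $cp^s$ be the first term, if there is one, that is not a real multiple of an integer power. Every determination of the series on either real half-axis is a root. Hence $\operatorname{Im}(ce^{i\pi sk})\le0$ for all $k\in\mathbb Z$.

If $s$ is not an even integer, the numbers $e^{i\pi sk}$ sum to zero over a period. Then all these imaginary parts vanish, so $c$ is real and $s$ is an integer. This is a contradiction. So $s$ is even and $\operatorname{Im}c<0$. ∎

**Part (a).** Apply Lemma 7 to the Weierstrass polynomials of $\det E_\pm$. This gives the assertions about the resonances, with $\gamma_j=O(p^2)$.

Each window has length $O(p^2)$. For small $p\ne0$, its resonances therefore have the same $v_j$, and hence the same parity. By Theorem 1, each window has exactly as many zeros as resonances, and $Z_X(I)=n$.

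Since $X_0$ is invertible, $G(0,\cdot)$ vanishes at $\omega_0$ to order exactly $m$. So the Weierstrass polynomial of $G$ has degree $m$. For small real $p\ne0$, the surviving guided modes supply $m-n$ real roots, and $\det X$ supplies at least $n$ more, counted with order. Consequently all $m$ roots are real, and each zero of $\det X$ has order equal to $\dim\ker X$.

By Lemma 7, the $m$ roots are real power series. Distinct power series differ for all small $p\ne0$, so the $m-n$ guided-mode branches occur among them with their multiplicities. Remove these and call the others $\omega_j^X$. The count in each window shows that their slopes are the $v_j$.

**Part (b).** Here $\partial_\omega G\ne0$ at the base point, so the zero set of $G$ is the graph of an analytic function $\omega^X(p)$. Let $p$ be real. If $\gamma(p)=0$, the zero is $\alpha(p)$. If $\gamma(p)>0$, it is the real zero supplied by Theorem 1.

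Now let $N=1$ and $R_0T_0\ne0$. Write $U_0^{-\sigma}=e^{i\psi}$, where $\sigma$ is the parity of the mode. Then $|T_0|=|\sin(\psi/2)|$ and $|R_0|=|\cos(\psi/2)|$. By Lemma 6, at $\omega=\alpha+s\gamma$ with $|s|\le K$,
$$U=(U_0+o(1))\Big(\frac{s-i}{s+i}\Big)^{\sigma}.$$
Thus $U=1$ at $s=-\cot(\psi/2)+o(1)$, and $U=-1$ at $s=\tan(\psi/2)+o(1)$. Subtracting gives (1). ∎

## 6. Slabs with prescribed resonances

In this section all slabs are of the type specified in Theorem 3, so $N=1$. We show that every configuration of resonances can be approximated, up to scale.

**Proposition 8.** Fix $\omega_0\in(0,1)$ and signs $\sigma_1,\dots,\sigma_m$. There is a unimodular number $U_*\ne\pm1$ with the following property. Given $c_1,\dots,c_m$ in the open lower half-plane, there is a slab with exactly $m$ independent guided modes at $(0,\omega_0)$, of parities $\sigma_j$, such that
$$w_j(\kappa)=\omega_0+\lambda c_j'\kappa^2+o(\kappa^2)\quad\text{for some }\lambda>0.$$
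The slab can be chosen with each $c_j'$ arbitrarily close to $c_j$, and $U_0$ arbitrarily close to $U_*\prod_j(c_j/\bar c_j)^{\sigma_j}$.

*Proof.* We may assume that the $c_j$ are distinct. Put $\xi_j=5^j$ and $e_j=\omega_0^2-\xi_j^2$.

**Step 1: a layered slab.** We construct an even function $\epsilon_*(z)\ge1$, equal to $1$ for large $|z|$, with two properties.

- Among the numbers $\omega_0^2-\xi^2$ with $\xi=1,2,\dots$, the eigenvalues of $-\partial_z^2-\omega_0^2(\epsilon_*-1)$ are exactly the $e_j$. The corresponding real eigenfunction $\phi_j$ has parity $\sigma_j$.
- At normal incidence and frequency $\omega_0$, the reflection and transmission coefficients are nonzero.

Let $e'$ range over the cube $\prod_j[e_j-1,e_j+1]$. Take square wells of width $a$ with ground-state energies $e_j'$. Their depths satisfy $h_j\sim2\sqrt{-e_j'}/a$ as $a\to0$. Fix $a$ so small that $a^2(h_j+\omega_0^2)<\pi^2$ throughout the cube. Each well then has exactly one negative eigenvalue and has nonzero reflection at $\omega_0$.

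Place copies of the $j$th well at $\pm(z_j+j\rho)$, where $\rho$ is a large multiple of $2\pi/\omega_0$. The modulus of the total reflection coefficient is independent of $\rho$ and continuous in $e'$.

Two reflecting blocks at distance $s$ are jointly reflectionless for at most one value of $e^{2i\omega_0s}$. Apply this successively to the wells on one side, and then to the two halves. This gives offsets $z_j$ for which the reflection is nonzero at $e'=e$. The transmission of a layered slab is nonzero by uniqueness for ordinary differential equations.

Now use Dirichlet–Neumann bracketing at the midpoints between wells. For large $\rho$, the spectrum below $(\omega_0^2-1)/2$ in each parity consists of $m$ simple eigenvalues $\lambda_j^\pm(e')$. They are continuous in $e'$ and converge uniformly to $e_j'$ as $\rho\to\infty$.

By Brouwer's theorem, the map
$$e'\mapsto\big(e_j+e_j'-\lambda_j^{\sigma_j}(e')\big)_j$$
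has a fixed point in the cube, and these fixed points tend to $e$ as $\rho\to\infty$. At a fixed point, $\lambda_j^{\sigma_j}=e_j$. The eigenvalue $\lambda_j^{-\sigma_j}$ is close to $e_j$ but different from it, since eigenvalues on the line are simple. Both properties therefore hold for large $\rho$.

Fix $L$ beyond all the wells, and let $U_*$ be the value of $U_0$ for this slab. Its guided modes at $(0,\omega_0)$ have the basis
$$\psi_j^s=\phi_j(z)\sin\xi_jx,\qquad\psi_j^c=\phi_j(z)\cos\xi_jx .$$

**Step 2: control of the reduced matrix.** Take $\epsilon=\epsilon_*+q/\omega_0^2$, where $q$ is small, real, supported in $\overline\Omega$, and even in $x$ and $z$. Apply §3.2 with the layered slab as base point.

In each parity, represent the form of $E$ in the basis above, with blocks $E^{ss},E^{sc},E^{cs},E^{cc}$. Normalize the $\phi_j$ so that $\partial_\omega E=-1$ at the base point. We need four facts.

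1. By reflection in $x$, the diagonal blocks are even in $\kappa$ and the off-diagonal blocks are odd.

2. At the base point, $\partial_\kappa E=(\partial_\kappa M)_{11}$. In the basis $e^{\pm i\xi_jx}\phi_j$ this form is diagonal, with entries $\pm2\xi_j\int_{\mathbb R}\phi_j^2$. Hence $\partial_\kappa E^{sc}=i\mathsf v$ and $\partial_\kappa E^{cs}=-i\mathsf v$, with $\mathsf v$ real, diagonal and invertible.

3. At $\kappa=0$, the bilinear form $\langle Au,\bar v\rangle$ is symmetric, so $E$ is a symmetric matrix. Also $C$ vanishes on the sine modes, by parity in $x$. By (6), for real $\omega$ the block $E^{ss}$ is real and $\operatorname{Im}E^{cc}=-(C^c)^*C^c$. Here $C^c$ is the row $(C\psi_j^c)$.

4. At $(\kappa,\omega)=(0,\omega_0)$, up to errors $O(\|q\|^2)$,
$$E^{ss}_{jk}=-\int q\psi_j^s\psi_k^s,\qquad E^{cc}_{jk}=-\int q\psi_j^c\psi_k^c,\qquad C^c_j=e^{i\theta_\sigma}\int q\psi_j^cy_\sigma,$$
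where $\theta_\sigma$ is a real constant and $y_\sigma$ is a nonzero real solution of $y''+\omega_0^2\epsilon_*y=0$ of parity $\sigma$.

To verify the last formula, put $y=(A_{22}^*)^{-1}B_2^*1$ at the base point. Since $B\psi_j^c=0$, the linear part of $C\psi_j^c$ is $\int q\psi_j^c\bar y$. The function $y$ is nonzero, and it is independent of $x$ by translation invariance. It solves the stated equation with parity $\sigma$, so $\bar y=e^{i\theta_\sigma}y_\sigma$ with $y_\sigma$ real.

We claim that the functions
$$\psi_j^s\psi_k^s,\quad\psi_j^c\psi_k^c\quad(j\le k,\ \sigma_j=\sigma_k),\qquad\psi_j^cy_{\sigma_j}\tag{11}$$
are linearly independent on $\Omega$. An invertible linear change turns them into
$$\phi_j^2,\qquad\phi_j^2\cos2\xi_jx,\qquad\phi_j\phi_k\cos(\xi_k\pm\xi_j)x\ \ (j<k),\qquad\phi_jy_{\sigma_j}\cos\xi_jx .$$
Since $\xi_j=5^j$, the positive frequencies in this list are all distinct. None of the $z$-factors vanishes identically. The $\phi_j^2$ are independent because they are distinct exponentials near $z=L$. This proves the claim.

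Restrict $q$ to the real span of (11). All these functions are even in $x$ and $z$. Consider the real-analytic map
$$\Phi(q)=\Big(E^{ss}_\sigma,\ \operatorname{Re}E^{cc}_\sigma,\ \operatorname{Re}(e^{-i\theta_\sigma}C^c_\sigma)\Big)_{\sigma=\pm}\quad\text{at }(\kappa,\omega)=(0,\omega_0).$$
In each parity, its value is two real symmetric matrices and a real row. Up to signs, its derivative at $0$ is the Gram matrix of (11). So $\Phi$ is a local analytic diffeomorphism with $\Phi(0)=0$.

**Step 3: choice of $q$.** In each parity write
$$\prod_{\sigma_j=\sigma}(s+1/c_j)=P(s)+i\tilde P(s)$$
with real polynomials $P,\tilde P$. The roots $-1/c_j$ lie in the lower half-plane. By the Hermite–Biehler theorem, $P$ has simple real roots $d_j$, and $\tilde P/P=\sum_jg_j^2/(s-d_j)$ with $g_j$ real. The matrix
$$\Theta=\operatorname{diag}(d_j)-igg^{\mathsf T}$$
has characteristic polynomial $P+i\tilde P$. Its eigenvalues are therefore the $-1/c_j$.

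For small $t>0$, choose $q_t=O(t)$ so that, in each parity,
$$\Phi(q_t)=\big(0,\ t^2\mathsf v\operatorname{diag}(d_j)\mathsf v,\ t\,g^{\mathsf T}\mathsf v\big).$$
By facts 3 and 4, at $(0,\omega_0)$ we have
$$E^{ss}=0,\qquad E^{cc}=t^2\mathsf v\Theta\mathsf v+O(t^3).$$
The second block is invertible. So the slab $q_t$ has exactly one guided mode for each $j$, with parity $\sigma_j$.

For fixed $t$, its resonances near $(0,\omega_0)$ are the zeros of $\det\tilde E$, where
$$\tilde E=E^{ss}-E^{sc}(E^{cc})^{-1}E^{cs}.$$
This matrix is analytic, even in $\kappa$, and zero at $(0,\omega_0)$. Hence, locally uniformly in $s$,
$$\kappa^{-2}\tilde E(\kappa,\omega_0+s\kappa^2)\longrightarrow\Xi_t-s\Gamma_t\qquad(\kappa\to0),$$
where
$$\Gamma_t=-\partial_\omega E^{ss},\qquad \Xi_t=\tfrac12\partial_\kappa^2E^{ss}-\partial_\kappa E^{sc}(E^{cc})^{-1}\partial_\kappa E^{cs}.$$
As $t\to0$, we have $\Gamma_t\to1$ and, by fact 2, $t^2\Xi_t\to-\Theta^{-1}$. The last matrix has eigenvalues $c_j$. Hurwitz's theorem gives the asserted expansion, with $\lambda=t^{-2}$ and with $c_j'$ the eigenvalues of $t^2\Gamma_t^{-1}\Xi_t$.

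Finally, at $\kappa=0$ the real factor $\det E^{ss}$ cancels in (5). By Lemma 5(ii), the slab $q_t$ has
$$S_\sigma(0,\omega_0)=S_\sigma^b\,\overline{\det E^{cc}}\big/\det E^{cc}.$$
As $t\to0$, $S^b_\sigma$ tends to the scattering coefficient of the layered slab, and the quotient tends to $\prod_{\sigma_j=\sigma}c_j/\bar c_j$. This gives the assertion about $U_0$. ∎

### Proof of Theorem 3

**(a)** Divide the $m$ indices into groups: $(m-k)/2$ even–odd pairs and $k$ singletons. This is possible because $(m-k)/2\le\min(m_+,m_-)$.

Choose a closed arc $\mathcal U$ centered at $U_*$ and avoiding $\pm1$. By the uniformity recorded in §4, we can fix $\delta$ and $K$ for all slabs with this $m$ and with $U_0\in\mathcal U$. We also require $3\delta<\operatorname{dist}(\mathcal U,\{\pm1\})$.

Assign $c_j=l\beta-i$ to the members of the $l$th group, $l=1,2,\dots$. Take $\beta>3K$ so large that $U_*\prod(c_j/\bar c_j)^{\sigma_j}$ lies in the interior of $\mathcal U$. Separate the two values in each pair very slightly. Apply Proposition 8 with an error much smaller than these separations, and small enough that $U_0\in\mathcal U$.

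All resonances are leaky for small $\kappa\ne0$, so the guided-mode point is isolated. In the variable $s=(\omega-\omega_0)/(\lambda\kappa^2)$, the windows are close to the intervals $[l\beta-K,l\beta+K]$, one for each group. By Theorem 1, a singleton window contains exactly one zero of $R$ and one of $T$.

For a pair $\{j,j'\}$, we have $|b_j/b_{j'}-1|\le\delta$ on the whole real axis. Indeed, $(s-\bar c)/(s-c)$ is continuous in $c$ for $\operatorname{Im}c<0$, uniformly in real $s$. On the window of the pair, the estimate (8) holds for (7) with these two factors omitted. Thus $|U-U_0|\le3\delta$ there, so $U\ne\pm1$. This proves (a).

**(b)** Take $m_+=m_-=1$ and $k=0$ above. Then $|U-U_0|\le3\delta$ near $(0,\omega_0)$, so $|T|=|U-1|/2$ is bounded away from $0$ and $1$.

By Lemma 6, along the parabola $\omega=\omega_0+\lambda s\kappa^2$,
$$U\longrightarrow U_0\prod_{j=1}^2\Big(\frac{s-\bar c_j'}{s-c_j'}\Big)^{\sigma_j}.$$
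Since $c_1'\ne c_2'$, these limits fill a nontrivial arc as $s$ varies. So $|T|$ has no limit at $(0,\omega_0)$.

**(c)** Start with the slab $q_t$ of (b). Choose a small closed rectangle centered at $(0,\omega_0)$ on which $RT\ne0$ and which contains no other guided-mode point.

Using $\Phi^{-1}$, perturb the slab analytically so that $E^{ss}_-(0,\omega_0)=\tau$, keeping the other components of $\Phi$ fixed. By compactness, for small $\tau$ the boundary of the rectangle still contains no guided-mode point and no zero of $RT$.

Take $q_t$ as base point and $p=(\kappa,\tau)$. At $\kappa=0$, the two resonances are the simple zeros of the real functions $E_\pm^{ss}$. Both are therefore real. The even one equals $\omega_0$, and for $\tau\ne0$ the odd one does not. This gives (H1).

There are no windows at $p=(0,\tau)$, so Theorem 1(b) gives (H2).

Since $m_+=1$, the even resonance is analytic in $(\kappa,\tau)$. Its width satisfies $\partial_\kappa^2\gamma>0$ at $(0,0)$, hence also at $(0,\tau)$. This gives (H3). ∎

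## 7. Slabs without the mirror symmetry

Lemmas 4–6 do not need parity. Their proofs apply on all of $H$, to the full $2N\times2N$ scattering matrix $S$.

For a simple mode, write $\det E=e\,(\omega-w(p))$ with $e$ analytic and nonvanishing. Then (5) shows that
$$\frac{\omega-w(p)}{\omega-w^\#(p)}\,\det S=\frac{e^\#}{e}\,\det S^b$$
is jointly analytic in $(p,\omega)$. This is the assertion about the function in equation (17) of [YZL] that is left unproved there.
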